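\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{\bf Claim}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}

\begin{document}

\title[Rigidity for TSI Polish groups]{A short proof of rigidity for equivalence relations induced by TSI Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{03E15, 22A05}
\keywords{Borel reduction, TSI Polish group, cocycle, Baire category}

\begin{abstract}
For a Polish group $G$, the relation $E(G)$ identifies $x,y\in G^\omega$ when $x(n)y(n)^{-1}$ converges. Suppose that $G$ is TSI and that $H$ is a closed subgroup of a countable product of TSI strongly NSS Polish groups. Ding and Zheng showed that a Borel reduction of $E(G)$ to $E(H)$ yields a continuous homomorphism into $H$ with non-archimedean kernel, defined on a countable intersection of clopen subgroups of $G$. They also obtained a partial converse.

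We give a short, self-contained proof of both statements. The homomorphism is read off from the cocycle of the reduction at one generic point, and neither additive reductions nor the Pre-rigid Theorem are needed. The same method gives brief proofs of their non-reducibility theorems for non-TSI groups and for $\R^\omega/c_0$.
\end{abstract}
\maketitle

\section{Introduction}

Borel reducibility compares the complexity of equivalence relations. When the relations come from groups, one may ask how much of a group can be recovered from such comparisons. To study this question, Ding and Zheng~\cite{DZ} attached to each Polish group $G$ the relation $E(G)$ on $G^\omega$ given by
$$xE(G)y\iff \big(x(n)y(n)^{-1}\big)_n\mbox{ converges in }G.$$
The answer is sharpest for \emph{TSI} groups, those whose topology comes from a two-sided invariant metric. In~\cite{DZ}, reductions with a locally compact TSI target were turned into continuous maps between groups. In~\cite{DZab}, these maps were made into homomorphisms for locally compact abelian groups.

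The general result appears in~\cite{DZtsi} and rests on the following notion. A Polish group $K$ is \emph{strongly NSS} if there is an open $V\ni 1$ such that every sequence $(h_k)$ in $K$ that does not tend to $1$ has a subproduct $h_{k_0}\cdots h_{k_r}\notin V$ with $k_0<\cdots<k_r$. Such a set $V$ is called \emph{unenclosed}. We write $G_0$ for the identity component of $G$.

\begin{theorem}[Ding--Zheng, {\cite[Theorems 1.4 and 6.4]{DZtsi}}]\label{main}
Suppose that $G$ and $H_m$ $(m\in\omega)$ are TSI Polish groups, that every $H_m$ is strongly NSS, and that $H$ is a closed subgroup of $\prod_mH_m$.
\begin{enumerate}
\item If $E(G)\le_BE(H)$, then there are clopen subgroups $W_m$ of $G$ and a continuous homomorphism $S:W\to H$ with non-archimedean kernel, where $W=\bigcap_mW_m\supseteq G_0$.
\item If some continuous homomorphism $S:G\to H$ has closed range and non-archimedean kernel, and $[0,1]$ embeds into $H$, then $E(G)\le_BE(H)$.
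\end{enumerate}
\end{theorem}

The rigid theorems of~\cite{DZtsi} for Lie groups, locally compact groups, Banach spaces and Fr\'echet spaces are built on this result. Its original proof, the only one we know, has three stages. First the reduction is restricted to a product of finite sets and made additive~\cite[Lemma 6.9]{DZ}, by the method of Dougherty--Hjorth~\cite{DH} and Farah~\cite{farah}. Next the Pre-rigid Theorem~\cite[Theorem 5.3]{DZtsi} extracts continuous maps on open subgroups. Finally, two further perturbation arguments show that these maps preserve inverses and products on smaller open subgroups~\cite[Lemma 6.1]{DZtsi}. The later paper~\cite{zheng} works in the same framework.

Our purpose is to give a direct proof. We leave the reduction $f$ as it is and fix a generic point $x$. Let $[g]_nx$ be the result of multiplying all terms of $x$ from the $n$th on by $g$. On a dense subgroup of $W_m$, the $m$th coordinate of the homomorphism is
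$$S_m(g)=\lim_n\ \lim_i\ \big(f([g]_nx)(i)\,f(x)(i)^{-1}\big)(m).$$
The strong NSS property is used once, to show that this limit exists for small $g$. Genericity and the cocycle identity then show that the limit exists on a subgroup and is multiplicative there. A single fusion lemma supplies both the continuity of $S$ and the assertion about its kernel.

The fusion lemma also recovers the other two general results of~\cite{DZtsi}.

\begin{theorem}[{\cite[Theorems 3.5 and 4.2]{DZtsi}}]\label{other}
Let $G$ be any Polish group.
\begin{enumerate}
\item If $E(G)\le_BE(H)$ for some TSI Polish group $H$, then $G$ is TSI.
\item If $E(G)\le_B\R^\omega/c_0$, then $G$ is TSI and non-archimedean.
\end{enumerate}
\end{theorem}

Several ideas below are borrowed. From~\cite{DZtsi} we keep the construction of $S$ as a coordinatewise limit, the testing of strong NSS on cancelling pairs $g,g^{-1}$, and the argument of Lemma~\ref{na}. Studying a reduction through the generic behavior of its cocycle is in the spirit of the orbit continuity lemma of Hjorth and Lupini--Panagiotopoulos (see~\cite[Lemma 2.4]{allison}). The fusion is a gliding hump argument, as in~\cite{DH}, and Claim~\ref{c2} contains the classical Baire--Osgood argument. The proof of Theorem~\ref{main}(2) follows the plan of~\cite{DZtsi}, with the results quoted there from~\cite{ding12,DZ} replaced by explicit formulas.

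Section 2 fixes notation, and Section 3 contains the fusion lemma. Theorem~\ref{main} is proved in Section 4. Section 5, which is not needed for it, proves Theorem~\ref{other}.

\section{Preliminaries}

We write $E\le_BF$ if some Borel map $f$ satisfies $xEy\iff f(x)Ff(y)$. A Polish group is \emph{non-archimedean} if its open subgroups form a neighborhood basis at $1$. Theorem~\ref{main} uses three textbook facts.
\begin{itemize}
\item A Borel map from a Polish space to a separable metric space is continuous on some dense $G_\delta$ set~\cite[8.38]{kechris}.
\item A compatible two-sided invariant metric on a Polish group is complete~\cite[Corollary 2.2.2]{gao}.
\item A continuous surjective homomorphism of Polish groups is open~\cite[\S2.3]{gao}.
\end{itemize}

Every Polish group $K$ is given a complete compatible metric $d\le1$, two-sided invariant if $K$ is TSI. For $g\in K$ and $a,b\in K^\omega$, put
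$$|g|=d(g,1),\qquad d_\infty(a,b)=\sup_nd(a(n),b(n)),\qquad\|a\|=d_\infty(a,1).$$
The group $K^\omega$ carries the topology of pointwise convergence. The group $c(K)$ of convergent sequences carries the metric $d_\infty$, under which it is separable. We write $a(\infty)$ for the limit of $a\in c(K)$.

For $I\subseteq\omega$, let $[g]_I$ be the sequence equal to $g$ on $I$ and to $1$ elsewhere. We abbreviate $[g]_{[n,\infty)}$ to $[g]_n$. Note that $[g]_n\to1$ pointwise as $n\to\infty$.

An infinite product $\prod_kg_k$ \emph{converges} if the sequence $(g_0\cdots g_k)_k$ does. When $K$ is TSI, we have $d(g_j\cdots g_k,h_j\cdots h_k)\le\sum_{i=j}^kd(g_i,h_i)$. The Cauchy criterion then gives
\begin{equation}\label{pert}
\sum_kd(g_k,h_k)<\infty\ \Longrightarrow\ \Big(\prod_kg_k\mbox{ converges}\iff\prod_kh_k\mbox{ converges}\Big).
\end{equation}

\begin{lemma}\label{na}
A TSI Polish group $K$ is non-archimedean iff $\prod_kg_k$ converges whenever $g_k\to1$ in $K$.
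\end{lemma}

\begin{proof}
If $g_k\to1$, each open subgroup contains $g_j\cdots g_k$ for all large $j\le k$. In a non-archimedean group this makes the partial products Cauchy.

If $K$ is not non-archimedean, some ball $\{g:|g|<\varepsilon\}$ contains no open subgroup. So for each $j$ there is a finite list of elements with $|g|<2^{-j}$ whose product lies outside this ball. Concatenating these lists gives a sequence that tends to $1$ and has a divergent product.
\end{proof}

\section{A fusion lemma}\label{secfusion}

In this section $G$ is a Polish group, $H$ is a TSI Polish group, and $f$ is a Borel reduction of $E(G)$ to $E(H)$. Fix a countable dense subgroup $D$ of $G$, and let $\Delta$ be the countable group of eventually constant sequences in $D$. For $\gamma\in\Delta$ and $z\in G^\omega$, define
$$\alpha(\gamma,z)=f(\gamma z)f(z)^{-1}\in c(H),\qquad\lambda(\gamma,z)=\alpha(\gamma,z)(\infty)\in H.$$
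Then $\alpha(\gamma\gamma',z)=\alpha(\gamma,\gamma'z)\alpha(\gamma',z)$, and the same identity holds for $\lambda$.

Each map $\alpha(\gamma,\cdot):G^\omega\to c(H)$ is Borel, since $c(H)$ is separable and preimages of closed balls are Borel. So there is a dense $G_\delta$ set $C\subseteq G^\omega$ on which $f$ and all the maps $\alpha(\gamma,\cdot)$ are continuous. We may also require any countably many given Borel real functions to be continuous on $C$. Replacing $C$ with $\bigcap_{\gamma\in\Delta}\gamma C$, we make it $\Delta$-invariant.

Fix any $x\in C$, and write
$$\Psi(\gamma)=\alpha(\gamma,x),\qquad\Phi(\gamma)=\lambda(\gamma,x).$$
For each fixed $p\in\Delta$, the cocycle identity gives
\begin{equation}\label{mult}
d_\infty\big(\Psi(p\gamma),\Psi(p)\Psi(\gamma)\big)=d_\infty\big(\alpha(p,\gamma x),\alpha(p,x)\big)\longrightarrow0
\end{equation}
as $\gamma\to1$ pointwise in $\Delta$.

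\begin{lemma}[Fusion]\label{fusion}
Suppose that each of the sets $A_k\subseteq\Delta$ $(k\in\omega)$ has $1$ in its pointwise closure. Then one can choose $\gamma_k\in A_k$ so that the following are equivalent:
\begin{enumerate}
\item[(a)] the products $p_k=\gamma_0\cdots\gamma_{k-1}$ form a $d_\infty$-Cauchy sequence;
\item[(b)] $\|\Psi(\gamma_k)\|\to0$ and $\prod_k\Phi(\gamma_k)$ converges.
\end{enumerate}
\end{lemma}

\begin{proof}
For a sequence $a$, let $a^{[L]}(n)=a(\min\{n,L\})$. Fix a complete compatible metric on $C$. Start with $p_0=1$, $L_{-1}=0$ and $U_{-1}=C$. At stage $k$ we have $p_kx\in U_{k-1}$, and we make three choices.
\begin{enumerate}
\item[(i)] Take $L_k>L_{k-1}$ so large that $p_k^{[L_k]}=p_k$ and
$$d_\infty\big(\Psi(p_k)^{[L_k]},\Psi(p_k)\big)\le2^{-k}.$$
\item[(ii)] Take an open neighborhood $U_k$ of $p_kx$ in $C$, of diameter at most $2^{-k}$ and with closure in $C$ contained in $U_{k-1}$. Make it so small that, for $z\in U_k$ and $n\le L_k$,
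$$d\big((zx^{-1})(n),p_k(n)\big)\le2^{-k},\qquad d\big((f(z)f(x)^{-1})(n),\Psi(p_k)(n)\big)\le2^{-k}.$$
Both distances are continuous in $z\in C$ and vanish at $p_kx$.
\item[(iii)] Using \eqref{mult}, take $\gamma_k\in A_k$ so near $1$ that $p_k\gamma_kx\in U_k$ and
$$d_\infty\big(\Psi(p_k\gamma_k),\Psi(p_k)\Psi(\gamma_k)\big)\le2^{-k}.$$
\end{enumerate}

Let $z$ be the point of $\bigcap_kU_k$, and put $u=zx^{-1}$ and $v=f(z)f(x)^{-1}$. Since $f$ is a reduction, $u$ converges iff $v$ does. By (i) and (ii),
$$d_\infty(u^{[L_k]},p_k)\le2^{-k},\qquad d_\infty(v^{[L_k]},\Psi(p_k))\le2^{1-k}.$$
Now $u$ converges iff $(u^{[L_k]})_k$ is $d_\infty$-Cauchy, that is, iff (a) holds.

For $v$, put $b_k=(v^{[L_k]})^{-1}v^{[L_{k+1}]}$. Then
$$\|b_k\|=\max_{L_k\le n\le L_{k+1}}d(v(L_k),v(n)),\qquad b_k(\infty)=v(L_k)^{-1}v(L_{k+1}).$$
Hence $v$ converges iff $\|b_k\|\to0$ and $\prod_kb_k(\infty)$ converges. By (iii) and the estimate for $v^{[L_k]}$, we have $d_\infty(b_k,\Psi(\gamma_k))\le2^{2-k}$. So \eqref{pert} shows that $v$ converges iff (b) holds.
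\end{proof}

\begin{corollary}\label{cont}
If $G$ is TSI, then $\|\Psi(\gamma)\|\to0$ as $\|\gamma\|\to0$ in $\Delta$.
\end{corollary}

\begin{proof}
Otherwise, for some $\varepsilon>0$, each set
$$A_k=\{\gamma\in\Delta:\|\gamma\|<2^{-k},\ \|\Psi(\gamma)\|\ge\varepsilon\}$$
has $1$ in its closure. Every choice of $\gamma_k\in A_k$ satisfies (a) and violates (b).
\end{proof}

\section{The rigid theorem}

\subsection{From a reduction to a homomorphism}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Give $\prod_mH_m$, and hence $H$, the invariant metric $d(h,h')=\sum_m2^{-m-1}d(h(m),h'(m))$. We keep the notation of Section~\ref{secfusion}, and write $\lambda_m,\Phi_m$ for the $m$th coordinates of $\lambda,\Phi$. Choose $C$ so that the countably many Borel functions
$$o_{g,m,N}(z)=\sup_{n\ge N}d\big(\lambda_m([g]_n,z),\lambda_m([g]_N,z)\big)\qquad(g\in D,\ m,N\in\omega)$$
are also continuous on it. By \eqref{mult}, for each $p\in\Delta$,
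\begin{equation}\label{multm}
d\big(\Phi_m(p\gamma),\Phi_m(p)\Phi_m(\gamma)\big)\to0\quad\mbox{as $\gamma\to1$ pointwise.}
\end{equation}
Let $D_m$ be the set of $g\in D$ for which the limit
$$S_m(g)=\lim_n\Phi_m([g]_n)\in H_m$$
exists.

\begin{claim}\label{c1}
There is $\delta>0$ such that $D_m$ contains every $g\in D$ with $|g|<\delta$.
\end{claim}

Take $\varepsilon>0$ so that $\{h\in H_m:|h|<2\varepsilon\}$ is unenclosed. By Corollary~\ref{cont}, there is $\delta>0$ such that $\|\gamma\|<\delta$ implies $|\Phi_m(\gamma)|<\varepsilon$.

Suppose that $g\in D\setminus D_m$ and $|g|<\delta$. Then for some $\eta>0$ there are arbitrarily large $i,j$ with $d(\Phi_m([g]_i),\Phi_m([g]_j))>2\eta$. For $l>i$ we have $[g]_{[i,l)}=[g]_i[g^{-1}]_l$, and likewise for $j$. So \eqref{multm} gives
$$d\big(\Phi_m([g]_{[i,l)}),\Phi_m([g]_{[j,l)})\big)>2\eta\quad\mbox{for large }l.$$
Thus there are finite intervals $I$ with $\min I$ arbitrarily large and $|\Phi_m([g]_I)|>\eta$.

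Using \eqref{multm} again, choose successively disjoint intervals $I_0,I_1,\dots$ of this kind so that $\gamma_k=[g]_{I_k}$ satisfies
$$d\big(\Phi_m(p\gamma_k),\Phi_m(p)\Phi_m(\gamma_k)\big)<2^{-k-1}\varepsilon$$
for each of the finitely many subproducts $p$ of $\gamma_0,\dots,\gamma_{k-1}$. Let $k_0<\cdots<k_r$ and $q=\gamma_{k_0}\cdots\gamma_{k_r}$. Adding up the errors, we see that $\Phi_m(\gamma_{k_0})\cdots\Phi_m(\gamma_{k_r})$ lies within $\varepsilon$ of $\Phi_m(q)$. Also $|\Phi_m(q)|<\varepsilon$, because $q$ takes only the values $1$ and $g$. Hence every subproduct of $(\Phi_m(\gamma_k))_k$ lies in an unenclosed set, although $|\Phi_m(\gamma_k)|>\eta$ for all $k$. This contradiction proves the claim.

\begin{claim}\label{c2}
$D_m$ is a subgroup of $D$, and $S_m$ is a continuous homomorphism on it.
\end{claim}

Let $g\in D_m$, and let $z_n\to x$ in $C$. For $n\ge N$,
$$d\big(\lambda_m([g]_n,z_n),S_m(g)\big)\le o_{g,m,N}(z_n)+d\big(\lambda_m([g]_N,z_n),S_m(g)\big).$$
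As $n\to\infty$, the right side tends to $o_{g,m,N}(x)+d(\Phi_m([g]_N),S_m(g))$, which in turn tends to $0$ as $N\to\infty$. Therefore $\lambda_m([g]_n,z_n)\to S_m(g)$.

Now let $g,h\in D_m$, and take $z_n=[h^{-1}]_nx$. The cocycle identity gives
$$\Phi_m([gh^{-1}]_n)=\lambda_m([g]_n,z_n)\,\lambda_m([h]_n,z_n)^{-1}\longrightarrow S_m(g)S_m(h)^{-1}.$$
So $D_m$ is a subgroup and $S_m$ is a homomorphism. Since $\|[g]_n\|=|g|$, Corollary~\ref{cont} shows that $S_m$ is continuous at $1$. This proves the claim.

\medskip
By Claim~\ref{c1}, the closure $W_m$ of $D_m$ is an open, hence clopen, subgroup of $G$. Moreover $D_m$ is open, hence closed, in $D$, so $D_m=D\cap W_m$. Being uniformly continuous, $S_m$ extends to a continuous homomorphism $S_m:W_m\to H_m$. Put
$$W=\bigcap_mW_m\supseteq G_0,\qquad S=(S_m)_m:W\to\prod_mH_m.$$

Given $g\in W$ and $\varepsilon>0$, there is $h\in D$ such that
\begin{equation}\label{approx}
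d(h,g)<\varepsilon\quad\mbox{and}\quad d\big(\Phi([h]_n),S(g)\big)<\varepsilon\ \mbox{ for all large }n.
\end{equation}
Indeed, fix $M$ with $2^{-M}<\varepsilon/2$. It suffices to take $h$ in $D\cap\bigcap_{m<M}W_m$ so near $g$ that $d(h,g)<\varepsilon$ and $d(S_m(h),S_m(g))<\varepsilon/2$ for $m<M$. As $\Phi$ takes values in the closed set $H$, it follows that $S(W)\subseteq H$.

\begin{claim}\label{c3}
If $g_k\to1$ in $W$ and $\prod_kS(g_k)$ converges, then $\prod_kg_k$ converges.
\end{claim}

Choose $h_k$ as in \eqref{approx} for $g_k$ and $\varepsilon=2^{-k}$. Apply Lemma~\ref{fusion} to the sets
$$A_k=\big\{[h_k]_n:n\in\omega,\ d\big(\Phi([h_k]_n),S(g_k)\big)<2^{-k}\big\}.$$
The resulting $\gamma_k$ satisfy $\|\gamma_k\|=|h_k|\to0$, so $\|\Psi(\gamma_k)\|\to0$ by Corollary~\ref{cont}. The product $\prod_k\Phi(\gamma_k)$ converges by \eqref{pert}. Thus (b) holds, and so does (a). In particular, $p_k(\infty)=h_0\cdots h_{k-1}$ converges, and \eqref{pert} gives the claim.

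\medskip
By Claim~\ref{c3}, every sequence tending to $1$ in the closed subgroup $\ker(S)$ has a convergent product. So $\ker(S)$ is non-archimedean by Lemma~\ref{na}.
\end{proof}

\begin{remark}
Claim~\ref{c3} is the additional property of $S$ that~\cite{DZtsi} draws from the Pre-rigid Theorem in its applications to Fr\'echet spaces (compare~\cite[Proposition 6.3]{DZtsi}).
\end{remark}

\subsection{From a homomorphism to a reduction}

The next lemma is due to Ding~\cite[Theorem 3.4]{ding12}. We prove it with a simple uniform version of Aharoni's embedding into $c_0$~\cite{aharoni}.

\begin{lemma}\label{code}
For every separable metric space $(X,d)$ with $d\le1$, there is a continuous map $t:X^\omega\to[0,1]^\omega$ such that
$$d(a(n),b(n))\to0\iff t(a)(n)-t(b)(n)\to0.$$
\end{lemma}

\begin{proof}
Let $(q_i)$ be dense in $X$. With the convention $d(g,\emptyset)=1$, define $1$-Lipschitz functions
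$$\theta_{k,i}(g)=\min\Big\{d\big(g,\{q_j:j<i\}\big),\ \max\{0,2^{-k}-d(g,q_i)\}\Big\}.$$
For each $g$ we have $\theta_{k,i}(g)\to0$ as $k+i\to\infty$. Let $t(a)$ list the numbers $\theta_{k,i}(a(n))$ according to a fixed enumeration of the triples $(n,k,i)$.

Suppose $d(a(n),b(n))\to0$, and let $\varepsilon>0$. The inequality
$$|\theta_{k,i}(a(n))-\theta_{k,i}(b(n))|>\varepsilon$$
can hold for only finitely many $n$, and for each of them only for finitely many $(k,i)$. So $t(a)-t(b)$ tends to $0$.

Conversely, suppose that for some $k$ we have $d(a(n),b(n))\ge2^{1-k}$ for infinitely many $n$. For such an $n$, let $i$ be least with $d(a(n),q_i)<2^{-k-1}$. Then $\theta_{k,i}(a(n))\ge2^{-k-1}$ and $\theta_{k,i}(b(n))=0$. So $t(a)-t(b)$ does not tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
We first check that $u\in G^\omega$ converges iff
\begin{equation}\label{crit}
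S(u(n))\mbox{ converges}\quad\mbox{and}\quad d(u(n),u(n+1))\to0.
\end{equation}
Necessity is clear, so assume \eqref{crit}. As $S(G)$ is closed, $S(u(n))\to S(g)$ for some $g\in G$, and $S:G\to S(G)$ is open. Hence there are $v(n)\to g$ with $S(v(n))=S(u(n))$. The elements $w(n)=v(n)^{-1}u(n)$ lie in $\ker(S)$ and satisfy $w(n)^{-1}w(n+1)\to1$. By Lemma~\ref{na}, $w$ converges, and therefore so does $u=vw$.

Let $\iota:[0,1]\to H$ be an embedding, and let $t$ be given by Lemma~\ref{code} for $X=G$. For $y\in G^\omega$, put $y'(n)=y(n)^{-1}y(n+1)$ and
$$F(y)(2n)=S(y(n)),\qquad F(y)(2n+1)=S(y(n))\,\iota\big(t(y')(n)\big).$$
The map $F:G^\omega\to H^\omega$ is continuous. Given $y,z\in G^\omega$, let $u=yz^{-1}$ and $b=F(y)F(z)^{-1}$. Then $b(2n)=S(u(n))$, and two-sided invariance gives
\begin{align*}
d(b(2n),b(2n+1))&=d\big(\iota(t(y')(n)),\iota(t(z')(n))\big),\\
d(u(n),u(n+1))&=d(y'(n),z'(n)).
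\end{align*}
Both $\iota$ and its inverse are uniformly continuous. So by Lemma~\ref{code}, one of these two distances tends to $0$ iff the other does. Thus $b$ converges iff \eqref{crit} holds, that is, iff $u$ converges. Hence $F$ reduces $E(G)$ to $E(H)$.
\end{proof}

\section{Non-TSI groups and the relation $\R^\omega/c_0$}

We return to the setting of Section~\ref{secfusion}, where $G$ is an arbitrary Polish group.

\begin{lemma}\label{single}
Let $x\in C$, $h_j\in D$ and $n_j\to\infty$. Then $h_j\to1$ iff $\|\alpha([h_j]_{\{n_j\}},x)\|\to0$.
\end{lemma}

\begin{proof}
Put $\eta_j=[h_j]_{\{n_j\}}$, and suppose that the lemma fails. After passing to a subsequence, the $n_j$ are distinct, one of the sequences $(|h_j|)$ and $(\|\Psi(\eta_j)\|)$ is summable, and the other is bounded away from $0$. Split $\omega$ into infinite sets $J_k$, and apply Lemma~\ref{fusion} to $A_k=\{\eta_j:j\in J_k\}$. The $\gamma_k$ have disjoint supports, so (a) holds iff the first sequence is the summable one. But (b) holds iff the second one is, a contradiction.
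\end{proof}

\begin{proof}[Proof of Theorem~\ref{other}]
(1) A Polish group with a basis of conjugation-invariant neighborhoods of $1$ is TSI~\cite[Exercise 2.1.4]{gao}. So if $G$ is not TSI, there are $\varepsilon>0$ and $g_j,h_j\in G$ such that $h_j\to1$ and $e_j=g_jh_jg_j^{-1}$ satisfies $|e_j|>\varepsilon$. By density we may take $g_j,h_j\in D$. Consider the open subsets of $C$
$$O_N=\big\{y\in C:\exists j\ \exists n\ge N\ \ \|\alpha([e_j]_{\{n\}},y)\|<2^{-N}\big\}.$$
A point of $\bigcap_NO_N$ would contradict Lemma~\ref{single}. By the Baire category theorem, it is enough to show that each $O_N$ is dense in $C$.

Take any $x\in C$ as the base point. By Lemma~\ref{single}, there is $j$ with
$$\limsup_n\|\Psi([h_j]_{\{n\}})\|<2^{-N}.$$
Fix $l$ and put $p=[g_j]_l$. For $n\ge l$ we have $[e_j]_{\{n\}}p=p[h_j]_{\{n\}}$, so \eqref{mult} gives, as $n\to\infty$,
$$\|\alpha([e_j]_{\{n\}},px)\|=d_\infty\big(\Psi(p[h_j]_{\{n\}}),\Psi(p)\big)=\|\Psi([h_j]_{\{n\}})\|+o(1).$$
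Hence $[g_j]_lx\in O_N$ for every $l$, and these points tend to $x$.

(2) Here $\R^\omega/c_0$ identifies two real sequences when their difference tends to $0$. If $f_0$ is a Borel reduction of $E(G)$ to this relation, then
$$f(z)=(f_0(z)(0),0,f_0(z)(1),0,\dots)$$
is a Borel reduction of $E(G)$ to $E(\R)$ whose cocycle $\lambda$ vanishes. By (1), $G$ is TSI. Apply the proof of Theorem~\ref{main}(1) to $f$, viewing the strongly NSS group $\R$ as the diagonal of $\R^\omega$. Since $\Phi=0$, we get $W=G$ and $S=0$. So $G=\ker(S)$ is non-archimedean.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aharoni} I. Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. 19 (1974), 284--291.

\bibitem{allison} S. Allison, \emph{Classification strength of Polish groups: involving $S_\infty$}, arXiv:2304.00139.

\bibitem{ding12} L. Ding, \emph{Borel reducibility and H\"older($\alpha$) embeddability between Banach spaces}, J. Symb. Log. 77 (2012), 224--244.

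\bibitem{DZ} L. Ding and Y. Zheng, \emph{On equivalence relations induced by Polish groups}, arXiv:2204.04594.

\bibitem{DZab} L. Ding and Y. Zheng, \emph{On equivalence relations induced by locally compact abelian Polish groups}, J. Symb. Log., published online 2023, doi:10.1017/jsl.2023.35.

\bibitem{DZtsi} L. Ding and Y. Zheng, \emph{On equivalence relations induced by Polish groups admitting compatible two-sided invariant metrics}, arXiv:2401.15556.

\bibitem{DH} R. Dougherty and G. Hjorth, \emph{Reducibility and nonreducibility between $\ell^p$ equivalence relations}, Trans. Amer. Math. Soc. 351 (1999), 1835--1844.

\bibitem{farah} I. Farah, \emph{Basis problem for turbulent actions II: $c_0$-equalities}, Proc. London Math. Soc. (3) 82 (2001), 1--30.

\bibitem{gao} S. Gao, \emph{Invariant Descriptive Set Theory}, CRC Press, 2009.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

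\bibitem{zheng} Y. Zheng, \emph{On equivalence relations induced by locally compact TSI Polish groups admitting open identity component}, arXiv:2410.21851.

\end{thebibliography}

\end{document}
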